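\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbn}{\mathbb{N}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\udens}{\overline{\mathrm{dens}}}
\DeclareMathOperator{\eend}{End}
\DeclareMathOperator{\prox}{Prox}
\DeclareMathOperator{\mprox}{MProx}
\DeclareMathOperator{\dprox}{DProx}

\title[Infinite products and chaos for endomorphisms]
{Infinite products and chaos for endomorphisms of completely metrizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

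\begin{abstract}
Jiang and Li characterized Li-Yorke, mean Li-Yorke and distributional chaos of a
continuous endomorphism of a completely metrizable group, and their extreme forms,
by the existence of semi-irregular or irregular points. We give one short,
self-contained proof of all these characterizations. The scrambled set is made of
infinite products of points from a single orbit. We use neither equicontinuity nor
Mycielski's theorem, and Baire category is needed only for dense chaos. The proof
also removes the assumption, previously required for mean Li-Yorke chaos, that the
metric is bounded or the endomorphism is Lipschitz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a continuous self-map of a metric space $(X,d)$. After the work of Li and
Yorke~\cite{LY} on interval maps, one calls $T$ Li-Yorke chaotic when $X$ has an
uncountable subset whose distinct points $x,y$ always satisfy
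\[
  \liminf_{n\to\infty}d(T^nx,T^ny)=0<\limsup_{n\to\infty}d(T^nx,T^ny).
\]
Replacing the distances by their Ces\`aro averages gives mean Li-Yorke
chaos~\cite{D,HLY}. Measuring the density of the times at which they are small or
large gives distributional chaos, which goes back to Schweizer and
Sm\'ital~\cite{SS}.

For a linear operator, such properties can be read off from one orbit. This was shown
for Li-Yorke chaos by Berm\'udez et al.~\cite{BBMP11} and Bernardes et
al.~\cite{BBMP15}, for distributional chaos in~\cite{BBMP13}, and for mean Li-Yorke
chaos in~\cite{BBP}. Recently Li, Wang and Zhao~\cite{LWZ} considered sequences of
operators, and Saavedra~\cite{Sa} put the three notions in a common linear framework.
In a vector space, the line through one chaotic pair is already an uncountable
scrambled set. A group has no such lines.

Jiang and Li~\cite{JL} proved that one orbit nevertheless suffices for continuous
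endomorphisms of completely metrizable groups. They treat Li-Yorke chaos, mean Li-Yorke
chaos and distributional chaos of type~$2$, each in an ordinary and an extreme form.
For each of the three kinds they prove a dichotomy between a form of equicontinuity
and a form of sensitivity. They then characterize dense chaos by applying Mycielski's
theorem~\cite{M} to a residual relation, and deduce the general case from the dense
case on a closed subgroup. We know of no other proof in the setting of groups.

The aim of this paper is to give a direct proof. For Li-Yorke chaos the idea is as
follows. Put $F(y)=\limsup_n d(T^ny,e)$, and suppose that $T^{n_k}x\to e$ and
$F(x)\geq2\delta>0$. Since $F\circ T=F$, the triangle inequality gives
\[
  F(y)\geq\delta\quad\text{or}\quad F(y\,T^{n_k}x)\geq\delta
\]
for all $y$ and $k$. Take a subsequence $(z_n)_n$ of $(T^{n_k}x)_k$ that tends to $e$
very fast, and form the products $z_1^{a_1}z_2^{a_2}\cdots$ with $a_n\in\{0,1\}$.
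Whenever two exponent sequences disagree, their partial products form a chaotic pair
just before or just after that place. If they disagree infinitely often, the infinite
products form a chaotic pair as well.

This argument does not pass through dense chaos, and it needs no dichotomy and no
Baire category. It uses so little about $F$ that it covers all six notions at once,
and the same products give the dense versions. We obtain, with all their equivalent
conditions, Theorems 3.13, 3.15, 3.24, 3.25, 4.13, 4.15, 4.22, 4.23, 5.17, 5.19 and
5.26--5.28 of~\cite{JL}. The further results of~\cite{JL} that are specific to linear
operators are not discussed here.

Several ingredients are borrowed. The construction is a gliding hump argument;
compare Sokal's proof~\cite{So} of the uniform boundedness theorem, which also rests
on a two-point alternative given by the triangle inequality. A series built from one
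orbit is used in \cite[Theorem~5]{BBMP11} to produce an irregular vector, and the
scheme of shrinking neighborhoods is the usual one from proofs of Mycielski's theorem.
From~\cite{JL} we keep the subgroup $\{y\colon T^{n_k}y\to e\}$, the use of the points
$T^{n_k}x$ as small perturbations, and two standard category arguments, which are
pointed out and proved where they occur.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:LY} contains the product
construction, the two general theorems, and their application to Li-Yorke chaos. In
Section~\ref{sec:mean} we apply them to mean Li-Yorke chaos, without the boundedness
or Lipschitz hypothesis of~\cite{JL}. Section~\ref{sec:DC} deals with distributional
chaos.

\section{Preliminaries}\label{sec:pre}

We write $\bbn=\{1,2,\dotsc\}$, and
$\udens(A)=\limsup_n\frac1n\card(A\cap[1,n])$ for the upper density of
$A\subset\bbn$. The next standard fact serves only to compare definitions in
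Section~\ref{sec:DC}.

\begin{lem}\label{lem:density}
Let $A_1\supset A_2\supset\cdots$ be subsets of $\bbn$ and $\delta>0$. Then
$\udens(A_k)\geq\delta$ for all $k$ if and only if there is $B\subset\bbn$ with
$\udens(B)\geq\delta$ such that every $B\setminus A_k$ is finite.
\end{lem}
\begin{proof}
Sufficiency is clear. For necessity, choose $n_1<n_2<\cdots$ with
$\card(A_k\cap[1,n_k])\geq(\delta-\frac1k)n_k$ and let
$B=\bigcup_k(A_k\cap[1,n_k])$.
\end{proof}

\subsection{Topological spaces}\label{sub:spaces}
A \emph{Cantor set} is a homeomorphic copy of $\{0,1\}^\bbn$, and a set is
\emph{residual} if it contains a dense $G_\delta$ set. The only theorem we quote is
Baire's: in a completely metrizable space, a countable intersection of dense
$G_\delta$ sets is dense.

If $f_n$ are lower semicontinuous real functions and $c$ is a real number, then
\[
  \Bigl\{\limsup_{n\to\infty}f_n\geq c\Bigr\}
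  =\bigcap_{k\geq1}\bigcup_{n\geq k}\bigl\{f_n>c-\tfrac1k\bigr\}
\]
is a $G_\delta$ set. Hence $\{\limsup_nf_n=\infty\}$ is $G_\delta$, and so is
$\{\liminf_nf_n=0\}$ when the $f_n$ are continuous and nonnegative.

\subsection{Topological groups}\label{sub:groups}
Throughout, $G$ is a completely metrizable group with identity $e$, $d$ is a
compatible left-invariant metric, and $\rho$ is a continuous left-invariant
pseudometric on $G$. We do not assume that $G$ is separable or that $d$ is complete.
We fix $T$ in the set $\eend(G)$ of continuous endomorphisms of $G$, and call
$H\subset G$ \emph{invariant} if $TH\subset H$. Writing $|x|=d(x,e)$ and
$\|x\|=\rho(x,e)$, we have
\begin{equation}\label{eq:pair}
  d(T^nx,T^ny)=|T^n(x^{-1}y)|,\qquad \rho(T^nx,T^ny)=\|T^n(x^{-1}y)\|.
\end{equation}
The map $(x,y)\mapsto x^{-1}y$ is continuous, open and onto, so
\begin{equation}\label{eq:dense}
  A\text{ is dense in }G\iff
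  \{(x,y)\colon x^{-1}y\in A\}\text{ is dense in }G\times G.
\end{equation}

A function $F\colon G\to[0,\infty]$ is a \emph{length} if $F(e)=0$ and
$F(x^{-1}y)\leq F(x)+F(y)$ for all $x,y$. A length satisfies $F(x^{-1})=F(x)$ and
\begin{equation}\label{eq:triangle}
  F(z)\leq F(y)+F(yz)\qquad\text{for all }y,z\in G.
\end{equation}
The functions $x\mapsto|T^nx|$ and $x\mapsto\|T^nx\|$ are continuous lengths.
Averages and upper limits of lengths are lengths. If $F$ is a length, so is the
indicator function $\mathbf 1_{\{F=\infty\}}$.

\section{Li-Yorke chaos}\label{sec:LY}

\subsection{Infinite products in completely metrizable groups}
All our scrambled sets come from the following lemma.

\begin{lem}\label{lem:product}
Let $H$ be a subgroup of $G$, and let $W=W^{-1}$ be a $G_\delta$ subset of $G$ with
$e\notin W$. Suppose that for each finite set $A\subset H\setminus W$ there are points
$z\in H$ arbitrarily close to $e$ with $Az\subset W$. Then, given open sets
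$O_1,O_2,\dotsc$ that meet $H$, there are Cantor sets $K_j\subset O_j$ such that
$x^{-1}y\in W$ for all distinct $x,y\in\bigcup_jK_j$.
\end{lem}
\begin{proof}
Write $W=\bigcap_nU_n$ with $U_1\supset U_2\supset\cdots$ open, and pick
$g_j\in O_j\cap H$. Let $B(u,r)$ denote open balls for a complete compatible metric
on $G$.

Start with $E_1=\{g_1\}$ and $r_0=1$. Given a finite set $E_n\subset H$, use
continuity to choose $0<r_n\leq r_{n-1}/2$ such that $B(g_n,2r_n)\subset O_n$ and
\begin{equation}\label{eq:keep}
  B(u,2r_n)^{-1}B(v,2r_n)\subset U_n
  \qquad\text{if }u,v\in E_n\text{ and }u^{-1}v\in W.
\end{equation}
Then use the hypothesis to choose $z_n\in H$ such that $uz_n\in B(u,r_n)$ for all
$u\in E_n$ and
\begin{equation}\label{eq:gain}
  u^{-1}vz_n\in W\qquad\text{if }u,v\in E_n\text{ and }u^{-1}v\notin W.
\end{equation}
Put $E_{n+1}=E_n\cup E_nz_n\cup\{g_{n+1}\}$ and continue.

For $j\in\bbn$ and $a\in\{0,1\}^\bbn$, the partial products
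$u_n=g_jz_j^{a_j}\cdots z_{n-1}^{a_{n-1}}$, $n\geq j$, satisfy $u_n\in E_n$ and
$u_{n+1}\in B(u_n,r_n)$. So they converge, uniformly in $a$, to a point
\[
  \pi_j(a)=g_jz_j^{a_j}z_{j+1}^{a_{j+1}}\cdots\in\bigcap_{n\geq j}B(u_n,2r_n).
\]
Thus $\pi_j$ is continuous, and it takes values in $O_j$ because $u_j=g_j$.

We claim that $\pi_i(a)^{-1}\pi_j(b)\in W$ whenever $a$ and $b$ differ in infinitely
many places. Let $u_n$ and $v_n$ be the partial products of $\pi_i(a)$ and $\pi_j(b)$.
If $n\geq\max(i,j)$ and $a_n\neq b_n$, then $u_{n+1}^{-1}v_{n+1}$ equals
$u_n^{-1}v_nz_n$ or $(v_n^{-1}u_nz_n)^{-1}$. By~\eqref{eq:gain} and the symmetry of
$W$, we have $u_m^{-1}v_m\in W$ for $m=n$ or for $m=n+1$. By~\eqref{eq:keep},
$\pi_i(a)^{-1}\pi_j(b)\in U_m$. Since $m$ can be arbitrarily large, the claim follows.

Finally, split $\bbn$ into infinitely many infinite sets. The $0$--$1$ sequences that
are constant on each of them form a Cantor set $C$, and distinct members of $C$ differ
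in infinitely many places. Take pairwise disjoint Cantor sets $C_j\subset C$. By the
claim, and since $e\notin W$, the map $\pi_j$ is injective on $C_j$, and the Cantor
sets $K_j=\pi_j(C_j)$ have the required property.
\end{proof}

\begin{coro}\label{cor:product}
Let $W=W^{-1}$ be a $G_\delta$ subset of $G$ with $e\notin W$. Then $W$ is dense if
and only if the conclusion of Lemma~\ref{lem:product} holds for every sequence of
nonempty open sets.
\end{coro}
\begin{proof}
If $W$ is dense, then $\bigcap_{y\in A}y^{-1}W$ is dense for each finite $A$ by
Baire's theorem, so the lemma applies with $H=G$. Conversely, the conclusion gives a
pair $(x,y)\in O_1\times O_2$ with $x^{-1}y\in W$, and we apply~\eqref{eq:dense}.
\end{proof}

\subsection{Chaos of Li-Yorke type for continuous endomorphisms}\label{sub:general}
Each notion of chaos below has a proximality condition, described by a set $P$, and a
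separation condition, described by a function $F$. The model is
\[
  P=\prox(T,e):=\Bigl\{x\colon\liminf_{n\to\infty}|T^nx|=0\Bigr\},\qquad
  F(x)=\limsup_{n\to\infty}|T^nx|.
\]

\begin{defn}
A pair $(P,F)$ is \emph{admissible} if
\begin{enumerate}
  \item[(P)] $P\subset\prox(T,e)$ is a $G_\delta$ subset of $G$ and a union of
        invariant subgroups;
  \item[(F)] $F$ is a length, $F\circ T=F$, and $\{F\geq\delta\}$ is $G_\delta$ for
        every $\delta>0$.
\end{enumerate}
\end{defn}

Fix an admissible pair. For $\delta>0$ put
\[
  W_\delta=\{x\in P\colon F(x)\geq\delta\}.
\]
This is a symmetric $G_\delta$ set that does not contain $e$. We use the following
terms.
\begin{itemize}
  \item A point is \emph{$(P,F)$-irregular} if it lies in some $W_\delta$.
  \item A pair $(x,y)$ is \emph{$\delta$-chaotic} if $x^{-1}y\in W_\delta$, and
        \emph{chaotic} if this holds for some $\delta>0$.
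  \item A set is \emph{scrambled} (\emph{$\delta$-scrambled}) if all its pairs of
        distinct points are chaotic ($\delta$-chaotic). The map $T$ is
        \emph{$(P,F)$-chaotic} if it has an uncountable scrambled set.
  \item The map $T$ is \emph{$(P,F)$-sensitive} if, for some $\delta>0$, every $x$
        forms $\delta$-chaotic pairs with points arbitrarily close to $x$; that is, if
        $e\in\overline{W_\delta}$ for some $\delta>0$. It is \emph{$F$-sensitive} if
        $e\in\overline{\{F\geq\delta\}}$ for some $\delta>0$.
\end{itemize}

\begin{lem}\label{lem:orbit}
The orbit of a point $x\in W_\delta$ stays in $W_\delta$ and comes arbitrarily close
to $e$. So if such a point exists, $T$ is $(P,F)$-sensitive and $F$-sensitive.
\end{lem}
\begin{proof}
We have $TP\subset P\subset\prox(T,e)$ and $F\circ T=F$.
\end{proof}

We begin with dense chaos. The translation argument in (5)$\Rightarrow$(4) is
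classical, and appears in \cite[Lemma~3.9]{JL}.

\begin{thm}\label{thm:dense}
For an admissible pair $(P,F)$, the following conditions are equivalent:
\begin{enumerate}
  \item the $(P,F)$-irregular points are dense in $G$;
  \item the $(P,F)$-irregular points are residual in $G$;
  \item for some $\delta>0$, any nonempty open sets $O_1,O_2,\dotsc$ contain Cantor
        sets $K_j\subset O_j$ whose union is $\delta$-scrambled;
  \item the relation $\{(x,y)\colon x^{-1}y\in P\}$ is dense in $G\times G$, and $T$
        is $F$-sensitive;
  \item $P$ is dense in $G$, and $F(x)>0$ for some $x\in G$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2)$\Rightarrow$(1)$\Rightarrow$(5). By Corollary~\ref{cor:product},
condition (3) says that some $W_\delta$ is dense, so (3)$\Rightarrow$(2).

(5)$\Rightarrow$(4). Baire's theorem gives a point $y\in P\cap Px^{-1}$.
By~\eqref{eq:triangle}, one of $y$ and $yx$ is $(P,F)$-irregular. Apply
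Lemma~\ref{lem:orbit} and~\eqref{eq:dense}.

(4)$\Rightarrow$(3). Take $\delta>0$ and $z_k\to e$ with $F(z_k)\geq2\delta$. If
$F(y)<\delta$, then $F(yz_k)\geq\delta$ by~\eqref{eq:triangle}, so $\{F\geq\delta\}$
is dense. As $P$ is dense by~\eqref{eq:dense}, Baire's theorem shows that $W_\delta$
is dense.
\end{proof}

The main characterization does not depend on the preceding theorem.

\begin{thm}\label{thm:main}
For an admissible pair $(P,F)$, the following conditions are equivalent:
\begin{enumerate}
  \item there is a $(P,F)$-irregular point;
  \item there is a chaotic pair;
  \item $T$ is $(P,F)$-chaotic;
  \item $T$ is $(P,F)$-sensitive;
  \item some closed invariant subgroup has a dense subset of $(P,F)$-irregular
        points.
\end{enumerate}
Moreover, if $W_{2\delta}\neq\emptyset$, then there is a $\delta$-scrambled Cantor set.
\end{thm}
\begin{proof}
Each of (2)--(5) implies (1) by definition, and
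(1)$\Rightarrow$(4)$\Rightarrow$(2) by Lemma~\ref{lem:orbit}.

(1)$\Rightarrow$(3) and (5). Let $x\in W_{2\delta}$, and let $H\subset P$ be an
invariant subgroup containing $x$. If $y\in H\setminus W_\delta$, then $F(y)<\delta$,
while $F(T^kx)\geq2\delta$. So~\eqref{eq:triangle} gives
\[
  y\,T^kx\in H\cap W_\delta
  \qquad\text{for all }y\in H\setminus W_\delta\text{ and }k\in\bbn.
\]
The points $T^kx$ come arbitrarily close to $e$. Hence $H\cap W_\delta$ is dense in
the closed invariant subgroup $\overline H$, which is (5). For the same reason
Lemma~\ref{lem:product} applies to $H$ and $W_\delta$, with $z=T^kx$, and yields a
$\delta$-scrambled Cantor set.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:main}, complete metrizability is used only to obtain (3). It
cannot be dropped there, because the orbit of a $(P,F)$-irregular point generates a
countable invariant subgroup. In Theorem~\ref{thm:dense}\,(3), if $G$ is separable and
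$(O_j)_j$ is a base, the scrambled set is dense.
\end{rem}

\subsection{Li-Yorke chaos and Li-Yorke extreme chaos}
A pair $(x,y)$ with $\liminf_nd(T^nx,T^ny)=0$ is \emph{Li-Yorke $\delta$-chaotic} if
$\limsup_nd(T^nx,T^ny)\geq\delta$, and \emph{Li-Yorke extremely chaotic} if
$\limsup_n\rho(T^nx,T^ny)=\infty$. By~\eqref{eq:pair}, these are the
$\delta$-chaotic pairs of $(P,F)$ and the chaotic pairs of $(P,F_\rho)$, where
\[
  P=\prox(T,e),\qquad F(x)=\limsup_{n\to\infty}|T^nx|,\qquad
  F_\rho=\mathbf 1_{\{x\colon\limsup_n\|T^nx\|=\infty\}}.
\]
The $(P,F)$-irregular points are called \emph{semi-irregular}, and the
$(P,F_\rho)$-irregular points \emph{irregular}. The other terms of
Subsection~\ref{sub:general} become Li-Yorke (extremely) scrambled sets, Li-Yorke
(extreme) chaos and Li-Yorke (extreme) sensitivity; see~\cite{AK,JL}.

Only $F$-sensitivity needs a comparison, since the customary definitions involve a
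single time. For a length $\ell$ and $r>0$ consider the condition
\begin{equation}\label{eq:sens}
  \text{there are points $z$ arbitrarily close to $e$ with }
  \sup_{n\in\bbn}\ell(T^nz)>2r.
\end{equation}
In view of~\eqref{eq:pair}, $T$ is \emph{sensitive} if this holds for
$\ell=|\cdot|$ and some $r$, and \emph{extremely sensitive} if it holds for
$\ell=\|\cdot\|$ and all $r$. We compare the definitions by the standard argument, as
in \cite[Lemma~3.4]{JL}.

\begin{thm}[{\cite[Theorems 3.13, 3.15, 3.24 and 3.25]{JL}}]
The equivalences of Theorems~\ref{thm:dense} and~\ref{thm:main} hold for Li-Yorke chaos
(resp.\ Li-Yorke extreme chaos), with ``$F$-sensitive'' read as ``sensitive'' (resp.\
``extremely sensitive''). In particular, $T$ is Li-Yorke chaotic (resp.\ Li-Yorke
extremely chaotic) if and only if it has a semi-irregular (resp.\ irregular) point.
\end{thm}
\begin{proof}
The set $P$ is the union of the invariant subgroups $\{y\colon T^{n_k}y\to e\}$ over
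all increasing sequences $(n_k)_k$. Clearly $F\circ T=F$ and $F_\rho\circ T=F_\rho$.
By Subsections~\ref{sub:spaces} and~\ref{sub:groups}, both pairs are admissible.

Evidently $F$-sensitivity implies sensitivity, and $F_\rho$-sensitivity implies
extreme sensitivity. Conversely, assume~\eqref{eq:sens} with $\ell$ continuous, and
consider the open sets $V_N=\bigcup_{n\geq N}\{y\colon\ell(T^ny)>r\}$. If $z$ is close
enough to $e$, then $\ell(T^nz)>2r$ forces $n\geq N$, and then for every $y$ one of
$y$ and $yz$ lies in $V_N$ by~\eqref{eq:triangle}. So each $V_N$ is dense, and
$\{y\colon\limsup_n\ell(T^ny)\geq r\}$ is residual. For $\ell=|\cdot|$ this gives
$F$-sensitivity. For $\ell=\|\cdot\|$, intersecting over $r\in\bbn$ gives
$F_\rho$-sensitivity.
\end{proof}

\section{Mean Li-Yorke chaos}\label{sec:mean}

Consider the continuous lengths
\[
  M_n(x)=\frac1n\sum_{i=1}^n|T^ix|,\qquad
  M_n^\rho(x)=\frac1n\sum_{i=1}^n\|T^ix\|,
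\]
and in this section let
\[
  P=\mprox(T,e):=\Bigl\{\liminf_{n\to\infty}M_n=0\Bigr\},\quad
  F=\limsup_{n\to\infty}M_n,\quad
  F_\rho=\mathbf 1_{\{\limsup_nM_n^\rho=\infty\}}.
\]
For the pair $(P,F)$, the terms $(P,F)$-irregular, $(P,F)$-chaotic, $(P,F)$-sensitive
and $F$-sensitive are known as \emph{mean semi-irregular}, \emph{mean Li-Yorke
chaotic}, \emph{mean Li-Yorke sensitive} and \emph{mean sensitive}. For $(P,F_\rho)$
they are known as \emph{mean irregular}, \emph{mean Li-Yorke extremely chaotic},
\emph{mean Li-Yorke extremely sensitive} and \emph{mean extremely sensitive}.
By~\eqref{eq:pair}, these are exactly the definitions in~\cite{JL}.

The next result contains \cite[Theorems 4.13, 4.15, 4.22 and 4.23]{JL}. The second and
fourth of those theorems assume that $d$ is bounded or $T$ is Lipschitz, in order to
make a certain subgroup invariant. We avoid this by halving the averaging times.

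\begin{thm}\label{thm:mean}
The equivalences of Theorems~\ref{thm:dense} and~\ref{thm:main} hold for mean Li-Yorke
chaos and for mean Li-Yorke extreme chaos. In particular, $T$ is mean Li-Yorke chaotic
(resp.\ mean Li-Yorke extremely chaotic) if and only if it has a mean semi-irregular
(resp.\ mean irregular) point.
\end{thm}
\begin{proof}
We show that both pairs are admissible. By Subsections~\ref{sub:spaces}
and~\ref{sub:groups}, only the conditions involving $T$ need checking. The identity
$M_n(Tx)=\frac{n+1}{n}M_{n+1}(x)-\frac1n|Tx|$ gives $F\circ T=F$, and the same
identity for $\rho$ gives $F_\rho\circ T=F_\rho$. Clearly $P\subset\prox(T,e)$.

Let $x\in P$, choose $n_k\to\infty$ with $M_{n_k}(x)\to0$, and put
$m_k=\lceil n_k/2\rceil$. Then
\[
  H=\Bigl\{y\in G\colon\lim_{k\to\infty}M_{m_k}(T^jy)=0\text{ for every }j\geq0\Bigr\}
\]
is an invariant subgroup contained in $P$. For fixed $j$ and large $k$ we have
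$m_k+j\leq n_k\leq2m_k$, and so $M_{m_k}(T^jx)\leq2M_{n_k}(x)$. Hence $x\in H$.
\end{proof}

\section{Distributional chaos}\label{sec:DC}

\subsection{Distributional chaos of type 2}
In this section let
\[
  P=\dprox(T,e):=\bigl\{x\colon\udens\{n\colon|T^nx|<\eps\}=1
  \text{ for all }\eps>0\bigr\}.
\]
By Lemma~\ref{lem:density}, $x\in P$ if and only if $T^nx\to e$ along a set of upper
density one. A point $x\in P$ is \emph{distributionally semi-irregular of type~$2$} if
$|T^nx|$ has positive lower limit along a set of positive upper density. Equivalently,
$x$ lies in one of the sets
\[
  S_\delta=\bigl\{x\colon\udens\{n\colon|T^nx|>\delta\}\geq\delta\bigr\},
  \qquad\delta>0,
\]
which increase as $\delta$ decreases. A pair $(x,y)$ is \emph{distributionally
$\delta$-chaotic of type~$2$} if $x^{-1}y\in P\cap S_\delta$. Scrambled sets and chaos
are defined from these pairs as before. Finally, $T$ is \emph{mean-L-unstable} if
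$e\in\overline{S_\delta}$ for some $\delta>0$.

As Downarowicz observed~\cite{D}, this is mean Li-Yorke chaos for a bounded metric.

\begin{thm}[{cf.\ \cite[Theorems 5.17 and 5.19]{JL}}]\label{thm:DC2}
The equivalences of Theorems~\ref{thm:dense} and~\ref{thm:main} hold for
distributional chaos of type~$2$, with ``$F$-sensitive'' read as ``mean-L-unstable''
and ``$F(x)>0$'' read as ``$x\in S_\delta$ for some $\delta>0$''. In particular, $T$ is
distributionally chaotic of type~$2$ if and only if it has a distributionally
semi-irregular point of type~$2$.
\end{thm}
\begin{proof}
Form $M_n$ and $F$ as in Section~\ref{sec:mean}, using the compatible left-invariant
metric $\min(d,1)$. For $0<\delta<1$ and
$c_n=\frac1n\card\{1\leq i\leq n\colon|T^ix|>\delta\}$ we have
\[
  \delta c_n\leq M_n(x)\leq\delta+c_n.
\]
Taking lower limits shows that $P=\{\liminf_nM_n=0\}$. Taking upper limits shows that
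$\{F\geq2\delta\}\subset S_\delta\subset\{F\geq\delta^2\}$. So, up to a change of
$\delta$, the assertions are those of Theorem~\ref{thm:mean} for $\min(d,1)$.
\end{proof}

\subsection{Distributional extreme chaos of types 2 and 1}
Keep $P=\dprox(T,e)$, and now let
\[
  F(x)=\lim_{r\to\infty}\udens\{n\colon\|T^nx\|>r\},
\]
which is a nonincreasing limit. By Lemma~\ref{lem:density}, $F(x)\geq\delta$ if and
only if $\|T^nx\|\to\infty$ along a set of upper density at least $\delta$. So, in the
terminology of~\cite{JL}, the $(P,F)$-irregular points are the \emph{distributionally
irregular points of type~$2$}, the $\delta$-chaotic pairs are the
\emph{distributionally extremely $\delta$-chaotic pairs of type~$2$}, and
$F$-sensitive means \emph{extremely mean-L-unstable}.

\begin{thm}[{cf.\ \cite[Theorems 5.26 and 5.27]{JL}}]
The equivalences of Theorems~\ref{thm:dense} and~\ref{thm:main} hold for
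distributional extreme chaos of type~$2$. In particular, $T$ is distributionally
extremely chaotic of type~$2$ if and only if it has a distributionally irregular point
of type~$2$.
\end{thm}
\begin{proof}
Condition (P) holds by the proofs of Theorems~\ref{thm:mean} and~\ref{thm:DC2}. If
$\|T^n(x^{-1}y)\|>2r$, then $\|T^nx\|>r$ or $\|T^ny\|>r$. As upper density is
subadditive and translation invariant, $F$ is a length and $F\circ T=F$. The functions
$x\mapsto\frac1n\card\{1\leq i\leq n\colon\|T^ix\|>r\}$ are lower semicontinuous.
Applying Subsection~\ref{sub:spaces} and intersecting over $r\in\bbn$ shows that
$\{F\geq\delta\}$ is $G_\delta$. So $(P,F)$ is admissible.
\end{proof}

Type~$1$ is the case $\delta=1$ for the same pair. A point is \emph{distributionally
unbounded} if it lies in $\{F\geq1\}$, and \emph{distributionally irregular of
type~$1$} if it lies in $W_1$. The $1$-scrambled sets are called
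\emph{distributionally extremely scrambled of type~$1$}. For this type, the
characterization for groups in~\cite{JL} concerns dense chaos only.

\begin{thm}[{\cite[Theorem 5.28]{JL}}]
The following conditions are equivalent:
\begin{enumerate}
  \item the distributionally irregular points of type~$1$ are dense in $G$;
  \item they are residual in $G$;
  \item any nonempty open sets $O_1,O_2,\dotsc$ contain Cantor sets $K_j\subset O_j$
        whose union is distributionally extremely scrambled of type~$1$;
  \item both $\dprox(T,e)$ and the set of distributionally unbounded points are dense
        in $G$.
\end{enumerate}
\end{thm}
\begin{proof}
The set $W_1$ is the intersection of the two $G_\delta$ sets in (4), so (1), (2) and
(4) are equivalent by Baire's theorem. Corollary~\ref{cor:product} gives
(1)$\Leftrightarrow$(3).
\end{proof}

\end{document}
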